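\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dA}{\,\mathrm{d}A}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}

\begin{document}

\title{Saddle towers and total mean curvature in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Total mean curvature, Minkowski inequality, mean convex domains, saddle towers, surgery}

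\begin{abstract}
We determine the optimal constant in the linear Minkowski inequality for mean convex domains in $\HH^{n+1}$: for every $n\ge2$, the infimum of total mean curvature divided by boundary area is $n-1$.
This solves the mean convex version of Santal\'o's problem to leading order for large area.
It also shows that neither the comparison with geodesic spheres nor the Ghomi--Spruck inequality extends to mean convex domains.
The examples consist of many thin slabs, which are closed off together by means of Karcher's saddle towers.
For $n\ge3$, Lawson--Michelsohn surgery gives the same infimum in every isotopy class of mean convex domains, including that of the ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\HH^{n+1}$ be hyperbolic space of curvature $-1$, where $n\ge2$.
A \emph{domain} is a non-empty compact smooth submanifold $\Omega$ of codimension zero, possibly disconnected.
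We denote by $H$ the sum of the principal curvatures of $\partial\Omega$, with the sign for which a geodesic ball of radius $r$ has $H=n\coth r$.
The domain is \emph{mean convex} if $H>0$.

\medskip

Minkowski's inequality says that balls minimize the \emph{total mean curvature} $\int_{\partial\Omega}H\dA$ among Euclidean convex bodies of given boundary area.
The corresponding minimization problem for convex bodies in hyperbolic space goes back to Santal\'o, see \cite{Nat,GS23}.
In $\R^3$, convexity has recently been weakened to mean convexity \cite{LL,FM,LW}.
We consider Santal\'o's problem in this larger class.

\begin{problem}\label{prob}
For $a>0$, let $\mu_n(a)$ be the infimum of the total mean curvatures of all mean convex domains in $\HH^{n+1}$ with boundary area $a$.
What is the largest constant $c$ with $\mu_n(a)\ge c\,a$ for all $a$, and how does $\mu_n(a)$ grow as $a\to\infty$?
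\end{problem}

Our main result answers both questions.

\begin{maintheorem}
Let $n\ge2$. Every domain $\Omega\subset\HH^{n+1}$ satisfies
\begin{equation}\label{eq:lower}
\int_{\partial\Omega}|H|\dA>(n-1)\,|\partial\Omega|.
\end{equation}
The constant is optimal among mean convex domains. More precisely, the following statements hold for every $\eps>0$.
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item\label{A} There is a connected mean convex domain $\Omega\subset\HH^{n+1}$ with
\begin{equation}\label{eq:upper}
\int_{\partial\Omega}H\dA<(n-1+\eps)\,|\partial\Omega|.
\end{equation}
\item\label{B} If $n\ge3$, every mean convex domain in $\HH^{n+1}$ is isotopic to a mean convex domain satisfying \eqref{eq:upper}.
\item\label{C} For all sufficiently large $a$ we have $(n-1)a\le\mu_n(a)\le(n-1+\eps)a$.
\end{enumerate}
\end{maintheorem}

Inequality \eqref{eq:lower} is a standard consequence of the first variation formula, and for convex domains it appears in Gallego--Solanes \cite{GaSo}.
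The new assertion is its optimality.

\medskip

Under convexity assumptions, better bounds are known.
Geodesic balls are minimizers among horospherically convex domains, by Ge--Wang--Wu \cite{GWW} and Wang--Xia \cite{WX}.
For convex domains in $\HH^3$, Ghomi--Spruck \cite{GS23} proved
\begin{equation}\label{eq:GS}
\int_{\partial\Omega}H\dA\ge\sqrt{16\pi|\partial\Omega|+2|\partial\Omega|^2},
\end{equation}
and Hong \cite{Hong} obtained a refinement.
Brendle--Hung--Wang \cite{BHW} established a sharp weighted inequality for star-shaped mean convex domains.
For arbitrary domains in $\HH^3$, Chen--Ma \cite{CM} proved a sharp bound for $\int|H|\dA$ which is linear in the volume and logarithmic in the area.

\medskip

In the opposite direction, the ratio of total mean curvature to area tends to $n$ for large balls.
For large doubled totally geodesic discs it tends to $\frac\pi2(n-1)$.
This is the example by which Naveira--Solanes showed that balls are not always minimizers in $\HH^3$, see \cite{Nat,GS23}.
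It improves on the value $n$ only if $n=2$.
Since every geodesic ball has ratio larger than $n$, and since $\sqrt2>1$, the theorem has the following consequence.

\begin{corollary}
For every $n\ge3$ there is an embedded mean convex $n$-sphere in $\HH^{n+1}$ whose total mean curvature is smaller than that of the geodesic sphere of the same area.
In $\HH^3$ there is a connected mean convex domain which violates \eqref{eq:GS}.
\end{corollary}

\begin{remark}
We do not settle Santal\'o's original problem for convex bodies.
Nor do we decide whether the Minkowski inequality holds for all mean convex domains in $\R^{n+1}$ with $n\ge3$, which is left open in \cite{FM}.
\end{remark}

\begin{convention}
We use the half-space model, with coordinates $(x,y,w,z)\in\R\times\R\times\R^{n-2}\times(0,\infty)$ and metric $z^{-2}g_{\mathrm{eucl}}$.
If $\nu$, $H_e$ and $\mathrm{d}A_e$ are the Euclidean exterior normal, mean curvature and area element of a boundary, then
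\begin{equation}\label{eq:conformal}
H=zH_e-n\nu_z,\qquad \mathrm{d}A=z^{-n}\,\mathrm{d}A_e.
\end{equation}
A \emph{region} is a smooth submanifold of codimension zero which is closed as a subset but need not be compact.
\end{convention}

\subsection{Proof outline}

Consider a thin vertical slab around $\{x=0,\ z\ge1\}$.
Its two faces are minimal, and their total area is $2/(n-1)$ per unit volume in the variables $(y,w)$.
Closing the slab at $z=1$ turns the normal through the angle $\pi$, and so costs total mean curvature $\pi$.
This gives the ratio $\frac\pi2(n-1)$ of the doubled disc.
To reach $n-1$, we must lower the cost per slab from $\pi$ to $2$.

\medskip

In Section~\ref{sec:euclid} we achieve this, up to an arbitrarily small error, for a periodic family of slabs in $\R^3$.
We call the resulting region a \emph{comb}.
In Section~\ref{sec:hyp} we place a very fine comb along a horosphere and cut out a large piece of it.
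The cost of cutting is negligible because horospheres are flat.
This proves \ref{A} and \ref{C} for $n=2$.
For $n\ge3$ the construction is invariant under translations in $w$, so its area can be increased at will.
Any fixed collection of handles then has no effect on the limiting ratio, and we complete the proof in Section~\ref{sec:surgery}.

\subsection{Balanced junctions}

A corner of a planar convex set $P$ contributes its exterior angle to the total mean curvature of $P\times\R$, per unit length.
Suppose instead that several convex sets meet at a common vertex, and that the unit vectors along all edges at this vertex add up to zero.
Then the singular line can be replaced by one of Karcher's saddle towers \cite{Kar}.
These are minimal surfaces, so such a vertex contributes nothing.
We will find a configuration in which almost all of the turning takes place at vertices of this kind.

\medskip

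The replacement of singular lines by Scherk-type surfaces is familiar from the work of Traizet \cite{Tra} and Kapouleas \cite{Kap} on minimal surfaces.
As we only need the inequality $H>0$, no gluing analysis is required here.
The wings of different towers simply cross along convex edges, which we then round off.

\section{Combs in Euclidean space}\label{sec:euclid}

Throughout this section, lengths and curvatures are Euclidean, and $(X,Y,Z)$ are the coordinates on $\R^3$.

\begin{proposition}\label{prop:comb}
For every $\eta>0$ there exist $L>0$ and a region $D\subset\{Z\ge-1\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $D$ is invariant under the lattice $\Lambda$ generated by $(2,0,0)$ and $(0,L,0)$.
\item In $\{Z\ge2\}$ it is given by $\operatorname{dist}(X,2\Z)\le g(Z)$, where $g$ is a smooth function with $0<g<1$ and $g'>0$.
\item The mean curvature $H_D$ of $\partial D$ is positive.
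\item $\int_{\partial D/\Lambda}H_D\,\mathrm{d}A_e<(2+\eta)L$.
\end{enumerate}
\end{proposition}

We use the following existence theorem. The construction is due to Karcher \cite{Kar}; for the statement in this generality see P\'erez--Traizet \cite{PT}.

\begin{theorem}[Saddle towers]\label{thm:tower}
Let $k\ge2$, and let $v_1,\dots,v_{2k}\in\R^2$ be distinct unit vectors with $\sum_i v_i=0$.
Then there is a connected, properly embedded minimal surface $S\subset\R^2\times\R$ which is invariant under translation by $2$ in the last factor and has the following form.
Outside a solid cylinder around $\{0\}\times\R$, it consists of $2k$ wings.
The $i$-th wing is a graph over the far part of a translate of the half-plane $\R_{\ge0}v_i\times\R$, and the graphing function tends to zero at infinity with all its derivatives.
\end{theorem}

In the cited papers, the data form a convex polygon with $2k$ sides of unit length, and the wings are perpendicular to its sides.
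Here the sides are the vectors $v_i$, ordered by argument and rotated by $\pi/2$.
As they are distinct, all angles of the polygon lie in $(0,\pi)$.
It is therefore none of the special polygons excluded in \cite{PT}.
For $k=2$ one obtains Scherk's singly periodic surfaces.

\medskip

We begin with a configuration in the $(X,Z)$-plane.
For a point $q$, a unit vector $b$ and $0<\alpha<\pi/2$, let $W(q,b,\alpha)$ be the closed sector with apex $q$, bisector $b$ and opening angle $2\alpha$.
The two unit vectors along its sides add up to $2\cos(\alpha)\,b$.

\begin{construction}[Planar comb]\label{con}
Fix an integer $m\ge2$, and define $0<a_1<\dots<a_m<\pi/6$ by
\[
\sin a_j=\frac{j}{m(m+1)},\qquad\text{so that}\qquad\sum_{j=1}^m\sin a_j=\frac12.
\]
Choose $\delta>0$ such that $\delta<a_1$ and $2\delta<a_{j+1}-a_j$ for all $j<m$.
Put
\[
O=(0,0),\qquad C_j=(1,-\tan a_j),\qquad b_j=(\cos a_j,-\sin a_j),
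\]
and let
\[
Q_j=W(O,b_j,\delta)\cap W\bigl(C_j,(-1,0),a_j+\delta\bigr).
\]
This is a convex quadrilateral with diagonal $OC_j$.
The triangle above the diagonal has base angles $\delta$ and $\delta$.
The triangle below it has base angles $\delta$ and $2a_j+\delta$.

Next, put $g(Z)=\frac12(3-e^{1-Z})\tan\delta$, and define the \emph{tooth}
\[
F=W\bigl(O,(0,1),\delta\bigr)\cap\{|X|\le g(Z)\}.
\]
The function $g$ is increasing and strictly concave. It satisfies $0<g<1$ on $[0,\infty)$, $g(1)=\tan\delta$ and $g'(1)=\frac12\tan\delta$.
Hence $\partial F$ consists of the two segments from $O$ to $(\pm\tan\delta,1)$ and of the two strictly convex arcs $X=\pm g(Z)$, $Z\ge1$.

Finally, let $P$ be the union of all images of $F,Q_1,\dots,Q_m$ under the group generated by $X\mapsto-X$ and $X\mapsto X+2$.
We call the images of $O,C_1,\dots,C_m$ \emph{junctions}.
All other vertices of the pieces of $P$ are called \emph{corners}.
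\end{construction}

Let $\Theta$ be the sum of the exterior angles at the corners and the total curvatures of the arcs, both counted modulo $X\mapsto X+2$.

\begin{lemma}\label{lem:planar}
The set $P$ lies in $\{Z>-1\}$ and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Distinct pieces meet only at junctions, and each straight edge joins a junction to a corner.
\item At each junction, the unit vectors along the edges satisfy the assumptions of Theorem~\ref{thm:tower}.
\item $\Theta=4\sum_{j=1}^ma_j+(8m+2)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quadrilateral $Q_j$ lies in the strip $0\le X\le1$ and meets its boundary only in $O$ and $C_j$.
On $Q_j\setminus\{O\}$ we have $-1<-\tan(a_j+\delta)\le Z<0$.
The tooth lies in $\{|X|<1\}$, and in $\{Z>0\}$ apart from $O$.
By the choice of $\delta$, the sectors $W(O,b_j,\delta)$ meet only in $O$.
These facts give (i).

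At $C_j$ the pieces are $Q_j$ and its mirror image in the line $X=1$.
They occupy opposite sectors, so the four edge vectors add up to zero.
At $O$ there are $2m+1$ sectors of opening angle $2\delta$, with bisectors $(0,1)$ and $(\pm\cos a_j,-\sin a_j)$.
The $4m+2$ edge vectors are distinct, and their sum is
\[
2\cos(\delta)\Bigl(0,\ 1-2\sum_{j=1}^m\sin a_j\Bigr)=0.
\]
This proves (ii).

The corners of $Q_j$ have exterior angles $2\delta$ and $2a_j+2\delta$, and a period contains two copies of $Q_j$.
On each side of the tooth, the corner and the arc together turn the tangent through the angle $\delta$.
Adding these contributions gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comb}]
We have $4\sum_ja_j\le4\sum_j\tan a_j\le2/\cos a_m$ and $\sin a_m=1/(m+1)$.
Choosing first $m$ large and then $\delta$ small, we may assume that $\Theta<2+\eta$.
The set $P$ is fixed from now on.

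For a small $s>0$, put $L=2s$.
We work in $\R^3/\Lambda$, which is the product of the cylinder $(\R/2\Z)_X\times\R_Z$ with the circle $\mathbb T=(\R/L\Z)_Y$.
In this cylinder there are only finitely many junctions and corners.

\medskip

Let $q$ be a junction.
Take the saddle tower associated with the edge vectors at $q$, scale it by $s$, and place its axis along $\{q\}\times\mathbb T$.
Truncate each wing a small fixed distance beyond the corner at which the corresponding edge ends.
This yields a compact minimal surface $S_q$ with boundary.
As $s\to0$, its lift to $\R^3$ converges in Hausdorff distance to the union of the slightly prolonged edges at $q$, multiplied by the $Y$-axis.
Away from the axis of the tower, the convergence is smooth and of multiplicity one.

The complete tower separates $\R^3$ into two components, and crossing a wing leads from one to the other.
The sectors at $q$ also lie alternately inside and outside $P$.
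Hence $S_q$ has a unit normal which, on every wing, converges to the exterior normal of $P\times\mathbb T$.

For fixed $s$, Lemma~\ref{lem:perturb} provides an arbitrarily small smooth perturbation $S_q'$ of $S_q$ whose mean curvature with respect to this normal is positive.
We choose it so small that the convergence just described persists and
\begin{equation}\label{eq:towercost}
\int_{S_q'}H_e\,\mathrm{d}A_e\le sL.
\end{equation}
In addition to the surfaces $S'_q$, we use the two walls $X=\pm g(Z)$, prolonged slightly below $Z=1$.
They have positive mean curvature because $g''<0$.

\medskip

Let $c$ be a corner, with exterior angle $\theta_c\in(0,\pi)$.
For small $s$, exactly two of these surfaces enter a small fixed neighbourhood of $\{c\}\times\mathbb T$.
They are $C^1$-close to the prolongations of the two faces of $P\times\mathbb T$ at $c$.
Therefore they cross transversally along a closed curve $\Gamma_c$, and the angle $\theta$ between their normals satisfies
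\begin{equation}\label{eq:cornercost}
\int_{\Gamma_c}\theta=(\theta_c+o(1))L\qquad\text{as }s\to0.
\end{equation}
By Lemma~\ref{lem:planar}(i), there are no other intersections.

Discard the parts of the wings and walls that lie beyond the curves $\Gamma_c$.
What remains is an embedded, piecewise smooth surface.
It bounds a set $D'$ which is one side of $S_q'$ near each junction $q$, and a small perturbation of $P\times\mathbb T$ elsewhere.
The corners of $P$ are convex, so near $\Gamma_c$ the set $D'$ is the intersection of the inner sides of the two surfaces crossing there.

\medskip

Round off the edges $\Gamma_c$ by Lemma~\ref{lem:round}, and let $D$ be the preimage of the result in $\R^3$.
Properties (i)--(iii) hold by construction.
By \eqref{eq:towercost} and \eqref{eq:cornercost}, a sufficiently fine rounding gives
\[
\int_{\partial D/\Lambda}H_D\,\mathrm{d}A_e\le(\Theta+o(1))L\qquad\text{as }s\to0.
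\]
This proves (iv) for small $s$.
\end{proof}

\section{Combs in hyperbolic space}\label{sec:hyp}

In this section, all regions in $\HH^{n+1}$ are of the form $V\times\R^{n-2}$, where $V$ lies in the half-space with coordinates $(x,y,z)$.
We write $\calA(V)$ and $\calM(V)$ for the hyperbolic area and total mean curvature of $\partial V\times[0,1]^{n-2}$.
We apply Lemma~\ref{lem:round} in quotients by lattices of horizontal translations, where the edges are compact.
The rounding preserves the invariance under all translations in $w$.

\begin{proposition}\label{prop:hyp}
For every $\eps>0$ there is a connected domain $V\subset\R^2\times[\frac12,\infty)$ such that $V\times\R^{n-2}$ is mean convex in $\HH^{n+1}$ and
\[
\calM(V)<(n-1+\eps)\,\calA(V).
\]
\end{proposition}

\begin{proof}
Choose $\eta>0$ and $h\ge2$ such that
\begin{equation}\label{eq:choice}
(n-1)\,\frac{2+\eta+2\pi h^{1-n}}{2(1-h^{1-n})}<n-1+\eps.
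\end{equation}
Fix $D$, $L$ and $g$ as in Proposition~\ref{prop:comb}.
For a small parameter $0<\ell<\frac1{2n}$, put
\[
U_0=\{(\ell X,\ell Y,1+\ell Z)\mid(X,Y,Z)\in D\}.
\]
By \eqref{eq:conformal}, the mean curvature of $\partial U_0\times\R^{n-2}$ is
\begin{equation}\label{eq:H}
H=\ell^{-1}(1+\ell Z)H_D-n\nu_Z.
\end{equation}
For $Z\ge2$ both summands are positive, since $g'>0$ implies $\nu_Z<0$.
The part of $\partial D/\Lambda$ with $Z\le2$ is compact, so $H_D$ has a positive lower bound there.
Thus $H>0$ everywhere when $\ell$ is small.

\medskip

Next we shorten the teeth.
The tooth centred at $x_k=2k\ell$, $k\in\Z$, is contained in $\{|x-x_k|<\ell\}$.
From it we remove the part above the parabolic cylinder
\[
z=h-n(x-x_k)^2.
\]
For small $\ell$ this cut takes place in $\{Z>2\}$.
With $\omega=(1+4n^2(x-x_k)^2)^{1/2}$, the new face has hyperbolic mean curvature
\[
\frac{2nz}{\omega^3}-\frac n\omega=\frac{n}{\omega^3}(2z-\omega^2).
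\]
This is bounded independently of $\ell$, and it is positive because $z>1$ and $\omega^2<2$.
In the $(x,z)$-plane, the normal of the new face is proportional to $(2n(x-x_k),1)$.
The normal of the wall on which $\pm(x-x_k)>0$ is proportional to $(\pm1,-g')$.
These vectors are linearly independent.
We round off the two new edges of each tooth by Lemma~\ref{lem:round} and call the result $U$.
It is invariant under $\ell\Lambda$, it lies in $\{\frac12\le z\le h\}$, and $U\times\R^{n-2}$ is mean convex.

\medskip

Let $\calA_\ell$ and $\calM_\ell$ be the contributions of one period to $\calA(U)$ and $\calM(U)$.
We take the rounding so fine that its errors in both quantities are at most $\ell^2$.
A period has length $L\ell$ in the $y$-direction and contains two walls. Hence
\[
\calA_\ell\ge2L\ell\int_{1+2\ell}^{h-n\ell^2}z^{-n}\,\mathrm{d}z-\ell^2
=\frac{2L\ell}{n-1}(1-h^{1-n})-O(\ell^2).
\]
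By \eqref{eq:conformal} and \eqref{eq:H}, the part of $\calM_\ell$ coming from $\partial U_0$ is at most
\[
\ell\int_{\partial D/\Lambda}(1+\ell Z)^{1-n}H_D\,\mathrm{d}A_e
+n\ell^2\int_{\partial D/\Lambda}(1+\ell Z)^{-n}|\nu_Z|\,\mathrm{d}A_e.
\]
The first term is at most $(1-\ell)^{1-n}(2+\eta)L\ell$.
The second is $O(\ell^2)$, because the integral of $|\nu_Z|$ over the part $Z\ge2$ equals $2L\int_2^\infty g'\,\mathrm{d}Z<\infty$.
The parabolic face has area $O(\ell^2)$ and so contributes $O(\ell^2)$.
Its two edges have angles less than $\pi$ and together contribute at most $2\pi L\ell(h-n\ell^2)^{1-n}$.
Altogether,
\[
\calM_\ell\le(2+\eta+2\pi h^{1-n})L\ell+O(\ell^2).
\]
By \eqref{eq:choice}, we can fix $\ell$ such that $\calM_\ell<(n-1+\eps)\calA_\ell$.

\medskip

It remains to cut out a compact piece of $U$.
The region $\{x^2+y^2\le r^2\}\subset\HH^{n+1}$ has mean curvature $z/r>0$.
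By periodicity, the part of $\partial U$ on which $T\le\sqrt{x^2+y^2}\le T+1$ has Euclidean area $O(T)$.
The coarea formula and Sard's theorem give an $r\in[T,T+1]$ for which the cylinder of radius $r$ meets $\partial U$ transversally, in curves of total length $O(T)$.
Let $V_T$ be obtained from $U\cap\{x^2+y^2\le r^2\}$ by a sufficiently fine rounding.

Since $\frac12\le z\le h$, the edges and the cylindrical face contribute $O(T)$ to both area and total mean curvature.
The cylinder contains $\pi T^2/(2L\ell^2)+O(T)$ complete periods and meets $O(T)$ further ones.
Consequently,
\[
\lim_{T\to\infty}\frac{\calM(V_T)}{\calA(V_T)}=\frac{\calM_\ell}{\calA_\ell}<n-1+\eps.
\]
Both $\calM$ and $\calA$ are additive over components.
For large $T$, some component $V$ of $V_T$ therefore has the required properties.
\end{proof}

\section{Surgery and the isotopy class}\label{sec:surgery}

For $n=2$, Proposition~\ref{prop:hyp} is statement \ref{A}.
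For $n\ge3$ we still have to cut off the region in the $w$-directions and adjust its topology.
We use the following local result.

\begin{theorem}[{Lawson--Michelsohn \cite[Theorem 3.1]{LM}}]\label{thm:LM}
Let $W$ be a mean convex region in a Riemannian manifold of dimension $n+1$.
Suppose that a handle of index at most $n-1$ is embedded in the exterior of $W$ and attached to $\partial W$.
Then the union, with its corners smoothed, is isotopic to a mean convex region by an isotopy supported near the handle.
\end{theorem}

Frenck--Hanke--Hirsch \cite{FHH} use such handles to transfer total mean curvature bounds from one topological type to another.
We only need the fact that fixed handles change the area and the total mean curvature by a fixed amount.

\begin{proof}[Proof of \ref{B}]
Let $n\ge3$, and let $\Omega_0$ be a mean convex domain.
Applying a dilation, which is a hyperbolic isometry isotopic to the identity, we may assume that $\Omega_0\subset\{z<\frac14\}$.
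Let $V$ be given by Proposition~\ref{prop:hyp}, and put $W=V\times\R^{n-2}$.

\medskip

The complement of $V$ in $\R^3$ is connected.
Otherwise it would have a bounded component.
At a lowest point of the closure of this component, we would have $\nu_z=1$ and $H_e\le0$ on $\partial W$.
Then $H<0$ by \eqref{eq:conformal}, a contradiction.

Choose a closed $3$-ball $B\subset\{z>\frac14\}$ which contains $V$ in its interior.
Then $B\setminus\operatorname{int}V$ is a connected cobordism between non-empty surfaces.
It thus has a handle decomposition relative to $\partial V$ with handles of index $1$ and $2$ only.
Multiplying these by $(n-2)$-discs of small, successively decreasing radii, we obtain handles of the same indices attached to $W$.

Since $2\le n-1$, we can apply Theorem~\ref{thm:LM} to them one after another, each time transporting the remaining handles by the isotopy.
We then apply it once more to a $1$-handle which joins the resulting region to $\Omega_0$.
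We obtain a mean convex region $W'$ which coincides with $W$ outside a compact set.

\medskip

For $T>1$, let
\[
K_T=\{x^2+y^2+|w|^2+(z-1)^2\le T^2\}\cap\HH^{n+1}.
\]
By \eqref{eq:conformal}, its boundary has mean curvature
\[
z\,\frac nT-n\,\frac{z-1}{T}=\frac nT>0.
\]
For large $T$, the interior of $K_T$ contains the set on which $W'$ and $W$ differ, and $W'\cap K_T$ is compact.
Moreover, $\partial K_T$ is transverse to $\partial W$.
Indeed, along $W$ the normal of $\partial K_T$ is almost parallel to the $w$-space, whereas the normal of $\partial W$ is perpendicular to it.
Let $\Omega_T$ be the mean convex domain obtained from $W'\cap K_T$ by a sufficiently fine rounding.

The edge $\partial W\cap\partial K_T$ and the face $W\cap\partial K_T$ have measure $O(T^{n-3})$ in their respective dimensions.
The contributions of the handles and of $\Omega_0$ do not depend on $T$.
If $\beta$ is the volume of the unit ball in $\R^{n-2}$, we get
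\begin{align*}
|\partial\Omega_T|&=\beta\,\calA(V)\,T^{n-2}+O(T^{n-3}),\\
\int_{\partial\Omega_T}H\dA&=\beta\,\calM(V)\,T^{n-2}+O(T^{n-3}).
\end{align*}
Hence $\Omega_T$ satisfies \eqref{eq:upper} for large $T$.

\medskip

Finally, we identify the isotopy class.
A fibrewise radial diffeomorphism, equal to the identity near $w=0$, identifies $W\cap K_T$ with $V\times D^{n-2}$.
Attaching the thickened handles of $B\setminus\operatorname{int}V$ turns this product into $B\times D^{n-2}$, which is an $(n+1)$-ball after smoothing corners.
So $\Omega_T$ consists of $\Omega_0$, a disjoint embedded ball, and a $1$-handle between them.
Retracting the ball along the handle gives an isotopy from $\Omega_T$ to $\Omega_0$.
\end{proof}

\begin{proof}[Proof of the remaining statements]
For $n\ge3$, statement \ref{A} follows by applying \ref{B} to a geodesic ball.

To prove \eqref{eq:lower}, let $r$ be the distance from a point outside $\Sigma=\partial\Omega$.
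Then $\operatorname{div}_\Sigma\nabla r=(n-|\nabla^\Sigma r|^2)\coth r>n-1$, and therefore
\[
(n-1)|\Sigma|<\int_\Sigma\operatorname{div}_\Sigma\nabla r\dA\le\int_\Sigma|H|\dA.
\]

This also gives the lower bound in \ref{C}.
For the upper bound, take a domain as in \ref{A} with $\eps/2$ in place of $\eps$, and let $a_0$ be its boundary area.
Write $a=ka_0+a'$ with an integer $k\ge0$ and $0<a'\le a_0$.
The disjoint union of $k$ isometric copies of this domain and a geodesic ball of boundary area $a'$ shows that
\[
\mu_n(a)\le\Bigl(n-1+\frac\eps2\Bigr)a+C,
\]
where $C$ does not depend on $a$.
This proves \ref{C}.
\end{proof}

\appendix

\section{Auxiliary results}

Both lemmas below are standard in nature.
We include proofs because we need to keep track of the total mean curvature.

\begin{lemma}\label{lem:perturb}
Let $S$ be a connected, non-compact, two-sided minimal surface without boundary in a flat $3$-manifold.
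Fix a unit normal and a compact subset $S_0\subset S$.
Then there is a smooth function $\varphi$ near $S_0$ such that the normal graph of $\tau\varphi$ has mean curvature $\tau+O(\tau^2)$ over $S_0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $J=\Delta+|A|^2$ be the Jacobi operator.
Choose a connected compact subsurface $S_1\subset S$ with smooth boundary and $S_0\subset\operatorname{int}S_1$.
Let $\mathcal K$ be the finite-dimensional Dirichlet kernel of $J$ on $S_1$.
By unique continuation, no non-zero element of $\mathcal K$ vanishes on the non-empty open set $\operatorname{int}S_1\setminus S_0$.
Hence there is a smooth function $f$, compactly supported in this set, such that $f-1$ is $L^2$-orthogonal to $\mathcal K$.
By the Fredholm alternative, we can solve $J\varphi=f-1$ on $S_1$.
The normal graph of $\tau\varphi$ has mean curvature $-\tau J\varphi+O(\tau^2)$, and $J\varphi=-1$ on $S_0$.
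\end{proof}

\begin{lemma}\label{lem:round}
Let $E$ be a closed subset of a Riemannian manifold, and let $\Gamma\subset\partial E$ be a compact submanifold of codimension two without boundary.
Suppose that, near $\Gamma$, the set $E$ is the intersection of two mean convex regions whose boundaries meet transversally along $\Gamma$.
Let $\theta\colon\Gamma\to(0,\pi)$ be the angle between their exterior normals.

Then, for small $t>0$, an $O(t)$-neighbourhood of $\Gamma$ in $\partial E$ can be replaced by a hypersurface $\Sigma_t\subset E$ of positive mean curvature, which joins the two faces smoothly and satisfies
\[
|\Sigma_t|\longrightarrow0,\qquad\int_{\Sigma_t}H\dA\longrightarrow\int_\Gamma\theta\qquad\text{as }t\to0.
\]
The construction commutes with isometries preserving the two regions.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be the signed distance functions of the two boundaries, negative on the inner sides.
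Fix a smooth even function $\chi$ with $\chi(\sigma)=|\sigma|$ for $|\sigma|\ge1$ and $\chi''>0$ on $(-1,1)$.
Near $\Gamma$, put
\[
\sigma=\frac{f_1-f_2}{2t},\qquad f=\frac{f_1+f_2}{2}+t\chi(\sigma).
\]
Then $f\ge\max\{f_1,f_2\}$, with equality where $|\sigma|\ge1$.
We replace $E$ by $\{f\le0\}$ and set $\Sigma_t=\{f=0,\ |\sigma|\le1\}$.
On $\Sigma_t$ we have
\begin{equation}\label{eq:arc}
(f_1,f_2)=t\bigl(\sigma-\chi(\sigma),-\sigma-\chi(\sigma)\bigr),
\end{equation}
so this hypersurface lies within distance $O(t)$ of $\Gamma$.

With $\lambda=\frac12(1+\chi'(\sigma))\in[0,1]$ we have $\nabla f=\lambda\nabla f_1+(1-\lambda)\nabla f_2$.
Writing $\top$ for the part tangent to $\Sigma_t$, we obtain
\begin{equation}\label{eq:round}
H=\frac{\operatorname{tr}_\top\bigl(\lambda\nabla^2f_1+(1-\lambda)\nabla^2f_2\bigr)}{|\nabla f|}
+\frac{\chi''(\sigma)}{4t}\,\frac{|(\nabla f_1-\nabla f_2)^\top|^2}{|\nabla f|}.
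\end{equation}
By transversality and compactness, $|\nabla f|$ and $|(\nabla f_1-\nabla f_2)^\top|$ have positive lower bounds independent of $t$.
The first summand in \eqref{eq:round} is a continuous function of the point and of $\lambda$.
On $\Gamma$, for $\lambda\in\{0,1\}$, it equals the mean curvature of one of the faces.
So there is a $\sigma_0<1$ such that it is positive when $|\sigma|\ge\sigma_0$ and $t$ is small.
The second summand is non-negative, and for $|\sigma|\le\sigma_0$ it is at least $c/t$ with $c>0$.
Hence $H>0$ on $\Sigma_t$ for small $t$.

Now use the nearest point projection to $\Gamma$, together with $(f_1,f_2)$, as coordinates near $\Gamma$.
By \eqref{eq:arc}, the cross-section of $\Sigma_t$ over $q\in\Gamma$, scaled by $1/t$, converges smoothly and uniformly in $q$ to a convex arc in the normal plane at $q$.
The normal of this arc turns from $\nabla f_2(q)$ to $\nabla f_1(q)$, so its total curvature is $\theta(q)$.
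By \eqref{eq:round}, the function $tH$ converges uniformly to the curvature of the arc.
The area element of $\Sigma_t$ is $t(1+O(t))$ times the product of the arc length element and the volume element of $\Gamma$.
Both limits follow.
\end{proof}

\begin{thebibliography}{GWW14}

\bibitem[BHW16]{BHW} S.~Brendle, P.-K.~Hung and M.-T.~Wang, \emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter--Schwarzschild manifold}, Comm. Pure Appl. Math. \textbf{69} (2016), 124--144.

\bibitem[CM26]{CM} H.~Chen and L.~Ma, \emph{Sharp Minkowski inequalities in hyperbolic three-space and the three-dimensional hemisphere}, arXiv:2612.33325.

\bibitem[FHH26]{FHH} G.~Frenck, B.~Hanke and S.~Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem[FM26]{FM} M.~Fogagnolo and L.~Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem[GS05]{GaSo} E.~Gallego and G.~Solanes, \emph{Integral geometry and geometric inequalities in hyperbolic space}, Differential Geom. Appl. \textbf{22} (2005), 315--325.

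\bibitem[GS23]{GS23} M.~Ghomi and J.~Spruck, \emph{Minkowski inequality in Cartan--Hadamard manifolds}, Int. Math. Res. Not. (2023), 17892--17910.

\bibitem[GWW14]{GWW} Y.~Ge, G.~Wang and J.~Wu, \emph{Hyperbolic Alexandrov--Fenchel quermassintegral inequalities II}, J. Differential Geom. \textbf{98} (2014), 237--260.

\bibitem[Hon26]{Hong} F.~Hong, \emph{Sharp Minkowski-type inequality in Cartan--Hadamard 3-spaces}, arXiv:2603.19646.

\bibitem[Kap97]{Kap} N.~Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. \textbf{47} (1997), 95--169.

\bibitem[Kar88]{Kar} H.~Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. \textbf{62} (1988), 83--114.

\bibitem[LL26]{LL} J.~Li and X.~Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem[LM84]{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984), 399--419.

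\bibitem[LW26]{LW} Luo and Wei, \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

\bibitem[Nat15]{Nat} J.~Nat\'ario, \emph{A Minkowski-type inequality for convex surfaces in the hyperbolic 3-space}, Differential Geom. Appl. \textbf{41} (2015), 102--109.

\bibitem[PT07]{PT} J.~P\'erez and M.~Traizet, \emph{The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends}, Trans. Amer. Math. Soc. \textbf{359} (2007), 965--990.

\bibitem[Tra96]{Tra} M.~Traizet, \emph{Construction de surfaces minimales en recollant des surfaces de Scherk}, Ann. Inst. Fourier \textbf{46} (1996), 1385--1442.

\bibitem[WX14]{WX} G.~Wang and C.~Xia, \emph{Isoperimetric type problems and Alexandrov--Fenchel type inequalities in the hyperbolic space}, Adv. Math. \textbf{259} (2014), 532--556.

\end{thebibliography}

\end{document}
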